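\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Cu}{\mathcal F}
\newcommand{\Sph}{\mathcal S}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

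\title{Fr\'echet's space of curves as a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57N20; Secondary 46B80, 54C55, 54E35}
\keywords{Fr\'echet distance, space of curves, reparametrization, truncated variation, Hilbert manifold, near-homeomorphism}

\begin{document}
\begin{abstract}
Fr\'echet asked whether the oriented continuous curves of a Euclidean space form a Banach space. We construct an addition for which they do. The scalar multiples are the homotheties, the norm is the largest distance to the origin, and the topology is that of the Fr\'echet distance. The sum agrees with a pointwise sum of parametrizations up to an arbitrarily small relative error. In dimension at least two, the error cannot be zero for an addition invariant under a reflection. The space of curves is homeomorphic to Hilbert space, but it is not uniformly homeomorphic to any convex subset of a normed space. The space of closed curves is an absolute retract which is not homeomorphic to any Banach space.
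\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation} A path in $\R^n$ describes the motion of a point. The corresponding \emph{curve} retains the places visited and the order of the visits, but not the timetable. The Fr\'echet distance between two curves is the infimum of the uniform distances between their parametrizations \cite{Frechet06}. The resulting metric space $\Cu$ is widely used to compare trajectories; see the references in \cite{CFHMW}.

The paths form a Banach space, and Fr\'echet asked whether the same is true of the curves \cite{Frechet58,Frechet60,Frechet62}. Geometry supplies most of the required data. The zero element is the curve reduced to the origin. The product $a\xi$ is the image of $\xi$ under the homothety of ratio $a$. The norm $\|\xi\|$ is the largest distance from the origin to a point of $\xi$. The difficulty lies in the sum. One may parametrize two curves and add the paths, but the result depends on the parametrizations (Figure~\ref{fig:sums}). Fr\'echet obtained only some of the axioms, and called his structure a \emph{semi-Banach space} \cite{Frechet62}.

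\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=2,>=stealth,font=\small]
 \draw[thick,->] (0,0)--(1,0) node[midway,below] {$\xi$};
 \draw[thick,->] (0,0)--(0,1) node[midway,left] {$\eta$};
 \fill (0,0) circle (.7pt);
 \draw[thick,->] (1.8,0)--(2.8,0)--(2.8,1);
 \fill (1.8,0) circle (.7pt);
 \draw[thick,->] (3.4,0)--(4.4,1);
 \fill (3.4,0) circle (.7pt);
 \draw[thick,->] (5,0)--(5,1)--(6,1);
 \fill (5,0) circle (.7pt);
\end{tikzpicture}
\caption{Two segments and three of their pointwise sums. The dot marks the origin. The segment $\xi$ is traversed before $\eta$, simultaneously with it, or after it.}
\label{fig:sums}
\end{figure}

Fr\'echet had constructed an intrinsic parametrization of every curve in \cite{Frechet25}. Morse gave one which depends continuously on the curve \cite{Morse}. Hoehn, Oversteegen and Tymchatyn use another one to identify $\Cu$ with a closed set of paths \cite{HOT}. Gaucher obtains a continuous parametrization from truncated variations and proves, for fixed endpoints, that the passage from paths to their reparametrization classes is a trivial Hurewicz fibration \cite{Gaucher}. These constructions exhibit $\Cu$ as a retract of a Banach space. Chambers, Fasy, Holmgren, Majhi and Wenk prove that balls of rectifiable curves are path-connected \cite{CFHMW}. We know of no answer to Fr\'echet's question, and of no determination of the homeomorphism type of $\Cu$.

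The question has several readings, according to what is required of the sum. The conditions that we consider are listed in Definition~\ref{def:addition}. The first theorem gives an affirmative answer.

\begin{theorem*}
Let $n\geq1$ and $\eps>0$. There is an addition on $\Cu$ which, with the zero, the scalar multiples and the norm above, makes $\Cu$ a Banach space and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The norm and the Fr\'echet distance $d$ define the same topology.
\item Points and segments are added by adding their endpoints.
\item Any two curves $\xi,\eta$ have parametrizations $x,y$ such that the curve of the path $x+y$ is within $\eps(\|\xi\|+\|\eta\|)$ of $\xi+\eta$.
\end{enumerate}
If only \textup{(i)} is required, the Banach space can be chosen isometric to any prescribed separable infinite-dimensional real Banach space. In particular, $\Cu$ is homeomorphic to $\ell^2$.
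\end{theorem*}

The second theorem shows that two stronger readings have negative answers.

\begin{theorem*}
The metric space $(\Cu,d)$ is not uniformly homeomorphic to any convex subset of a normed space. In particular, no Banach space structure satisfies $\|\xi-\eta\|=d(\xi,\eta)$. If $n\geq2$, no vector space structure with the above scalar multiples satisfies \textup{(iii)} with $\eps=0$ and is invariant under a reflection.
\end{theorem*}

The last assertion excludes every sum defined by a parametrization which respects Euclidean congruence, for $n\geq2$. We do not decide whether $\eps=0$ is possible for an addition without this invariance (Remark~\ref{rem:open}).

The endpoints matter. For closed curves, the Fr\'echet distance gives an absolute retract which is not homeomorphic to any Banach space (Theorem~\ref{thm:closed}).

The proofs use the truncated variation of {\L}ochowski \cite{Lochowski} in three ways. As in \cite{Gaucher}, it provides a continuous parametrization. It also separates compact families of curves, so that Toru\'nczyk's criterion applies to the unit sphere of $\Cu$. Finally, it becomes additive on periodic functions, which gives a parametrization of closed curves without a basepoint. The addition is obtained by approximating the map from paths to curves by a homogeneous homeomorphism. Toru\'nczyk's criterion is applied to the Gromov--Hausdorff space by Ishiki \cite{Ishiki}, and Morse's parametrization was brought into infinite-dimensional topology by Geoghegan \cite{Geoghegan}.

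\subsection*{Outline of the paper} Section~\ref{sec:spaces} defines curves and additions and states the results on Hilbert manifolds that we use. Section~\ref{sec:normalization} recalls the normalization of paths. Section~\ref{sec:loop} constructs arbitrarily small loops of curves which cannot be contracted in a ball of fixed radius. Section~\ref{sec:sphere} proves that the unit sphere of $\Cu$ is a Hilbert manifold. Section~\ref{sec:sum} constructs the addition and treats pointwise sums. Section~\ref{sec:closed} deals with closed curves.

\section{Paths, curves, and Hilbert manifolds}
\label{sec:spaces}

Fix $n\geq1$, and let $e_1$ be the first basis vector of the Euclidean space $\R^n$. Put $\I=[0,1]$. The Banach space of continuous paths $\I\to\R^n$, with the supremum norm, is denoted by $\Pa$. The set of continuous nondecreasing surjections of $\I$ is denoted by $\Rep$. Composition with such a map is written by juxtaposition.

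The formula
\[
d(x,y)=\inf\{\|x-y\varphi\|:\varphi\text{ an increasing homeomorphism of }\I\}
\]
defines a pseudometric on $\Pa$. Let $\Cu$ be the associated metric space and $q:\Pa\to\Cu$ the projection, which is $1$-Lipschitz. A \emph{curve} is a point $\xi\in\Cu$, and its \emph{parametrizations} are the points of $q^{-1}(\xi)$. They all have the same image and the same endpoints. Every $\varphi\in\Rep$ is the uniform limit of the homeomorphisms $(1-s)\varphi+s\id$ as $s\to0$. Hence $q(x\varphi)=q(x)$.

A linear map $T$ between Euclidean spaces acts on curves by $Tq(x)=q(Tx)$, with Lipschitz constant $\|T\|$. In particular, $a\xi$ is defined for $a\in\R$. Put $0=q(0)$ and $\|\xi\|=d(\xi,0)$. Then
\begin{equation}\label{eq:scalar}
\|q(x)\|=\|x\|,\qquad d(a\xi,b\eta)\leq|a|\,d(\xi,\eta)+|a-b|\,\|\eta\|.
\end{equation}

\begin{definition}\label{def:addition}
An \emph{addition of curves} is an operation $+$ which, together with the products $a\xi$, makes $\Cu$ a real vector space. It is a \emph{compatible Banach addition} if $\|\cdot\|$ is a complete norm defining the same topology as $d$. It is \emph{$\eps$-pointwise} if any two curves $\xi,\eta$ have parametrizations $x,y$ with
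\[
d\bigl(\xi+\eta,q(x+y)\bigr)\leq\eps(\|\xi\|+\|\eta\|).
\]
It is \emph{pointwise} if this holds with $\eps=0$.
\end{definition}

A \emph{Hilbert manifold} is a separable metrizable space locally homeomorphic to $\ell^2$. It is an absolute neighborhood retract (ANR) and has the homotopy type of a CW-complex. Two maps into $Y$ are \emph{$\mathcal U$-close}, for an open cover $\mathcal U$ of $Y$, if their values at each point lie in a common member of $\mathcal U$. A family of subsets is \emph{discrete} if each point has a neighborhood meeting at most one of them. Let $Q$ be the Hilbert cube. The following results are classical; see also \cite{Sakai}.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Toru\'nczyk \cite{Torunczyk81,Torunczyk85})} Let $Y$ be a separable completely metrizable ANR. Suppose that, for every open cover $\mathcal U$ and all continuous maps $f_k:Q\to Y$, $k\geq1$, there are continuous maps $g_k$, $\mathcal U$-close to $f_k$, whose images form a discrete family. Then $Y$ is a Hilbert manifold.
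\item \textup{(Ferry \cite[Section~3]{Ferry})} Let $p:X\to Y$ be a continuous map of Hilbert manifolds. Suppose that $p$ has a continuous section $j$ and that $\id_X$ is homotopic to $jp$ through maps over $Y$. Then, for every open cover $\mathcal U$ of $Y$, some homeomorphism $X\to Y$ is $\mathcal U$-close to $p$.
\item \textup{(Anderson--McCharen \cite{AM})} For every open cover $\mathcal U$ of a Hilbert manifold $Y$, there is an open cover $\mathcal V$ with the following property. If $u_0,u_1$ are $\mathcal V$-close embeddings of a compact space in $Y$, then $u_1=ku_0$ for a homeomorphism $k$ of $Y$ which is $\mathcal U$-close to $\id_Y$.
\item \textup{(Henderson--Schori \cite{HS})} Homotopy equivalent Hilbert manifolds are homeomorphic.
\end{enumerate}
\end{theorem}

Assertion (ii) is a special case of the approximation of fine homotopy equivalences by homeomorphisms. Assertion (iii) is the controlled unknotting theorem for $Z$-sets. It takes this form because compact subsets of $Y$ are $Z$-sets and sufficiently close maps into an ANR are joined by small homotopies.

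\begin{lemma}[well known]\label{lem:banach-sphere}
The unit sphere $S(B)$ of a separable infinite-dimensional Banach space $B$ is a contractible Hilbert manifold.
\end{lemma}
\begin{proof}
For a nonzero continuous functional $\ell$, radial projection identifies $S(B)\cap\{\ell>0\}$ with the hyperplane $\{\ell=1\}$. This hyperplane is homeomorphic to $\ell^2$ by Kadec's theorem \cite{Kadec}. Contractibility is proved in \cite[Section~6]{Dugundji}.
\end{proof}

\section{Normalization of paths}
\label{sec:normalization}

This section follows \cite[Sections~5--6]{Gaucher}. We include the proofs because we need free endpoints, continuity for the Fr\'echet distance, and equivariance under orthogonal maps.

For $\eps>0$ and a continuous map $x$ from an interval containing $[a,b]$ to a Euclidean space, the \emph{truncated variation} \cite{Lochowski} is
\[
\Var_\eps(x;a,b)=\sup_{a=t_0\leq\dots\leq t_r=b}\ \sum_{i=1}^r\max\bigl\{|x(t_i)-x(t_{i-1})|-\eps,\,0\bigr\}.
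\]

\begin{lemma}\label{lem:variation}
The truncated variation has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\varphi$ is continuous and nondecreasing, then $\Var_\eps(x\varphi;a,b)=\Var_\eps(x;\varphi(a),\varphi(b))$.
\item If $a\leq b\leq c$, then $\Var_\eps(x;a,c)\geq\Var_\eps(x;a,b)+\Var_\eps(x;b,c)$. Equality holds if $x$ is constant on $[b,c]$.
\item It is finite and jointly continuous in $(x,a,b)$, for the uniform topology.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\varphi$ sends the subdivisions of $[a,b]$ onto those of $[\varphi(a),\varphi(b)]$, which gives (i). Concatenating subdivisions gives the inequality in (ii). For the equality, replace each $t_i$ by $\min\{t_i,b\}$.

By (i) and affine rescaling, it suffices to prove (iii) for $[a,b]=\I$. Choose $\delta>0$ such that $|x(s)-x(t)|\leq\eps/2$ whenever $|s-t|<\delta$. If $\|y-x\|\leq\eps/4$, only intervals of length at least $\delta$ contribute to a sum for $y$. There are at most $1/\delta$ of them. Thus $y\mapsto\Var_\eps(y;0,1)$ is finite and $2/\delta$-Lipschitz on this ball.
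\end{proof}

\begin{proposition}[Normalization]\label{prop:normalization}
There are continuous maps $j:\Cu\to\Pa$ and $H:\Pa\times\I\to\Pa$, commuting with the orthogonal group, such that
\[
qj=\id_\Cu,\qquad H(x,0)=x,\qquad H(x,1)=jq(x),\qquad qH(x,s)=q(x).
\]
The number $\Var_\eps(x;0,1)$ depends only on $q(x)$ and defines a continuous function $\Var_\eps$ on $\Cu$.
\end{proposition}
\begin{proof}
Put
\[
L_x(t)=\sum_{k\geq1}2^{-k}\frac{\Var_{1/k}(x;0,t)}{1+\Var_{1/k}(x;0,t)}.
\]
By Lemma~\ref{lem:variation}, this function is continuous in $(x,t)$ and nondecreasing in $t$. It satisfies $L_{x\varphi}=L_x\varphi$ for $\varphi\in\Rep$, and it is constant on an interval exactly when $x$ is.

For nonconstant $x$, put $\lambda_x=L_x/L_x(1)\in\Rep$. The path $x$ is constant on the fibers of the quotient map $\lambda_x$. Hence $x=N(x)\lambda_x$ for a unique $N(x)\in\Pa$. For constant $x$, put $\lambda_x=\id$ and $N(x)=x$. Uniqueness gives $N(x\varphi)=N(x)$ for $\varphi\in\Rep$. Define
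\[
H(x,s)=N(x)\circ\bigl((1-s)\lambda_x+s\id\bigr).
\]

If $y\to x$ and $x$ is nonconstant, then $\lambda_y\to\lambda_x$ uniformly. Since $\lambda_y$ is surjective,
\begin{equation}\label{eq:factor}
\|N(y)-N(x)\|=\|y-N(x)\lambda_y\|\leq\|y-x\|+\|N(x)\lambda_x-N(x)\lambda_y\|\longrightarrow0.
\end{equation}
If $x$ is constant, then $\|H(y,s)-x\|=\|y-x\|$, because $H(y,s)$ and $y$ have the same image. Thus $H$ and $N=H(-,1)$ are continuous everywhere.

Suppose that $d(x_i,x)\to0$. There are increasing homeomorphisms $\varphi_i$ with $x_i\varphi_i\to x$, so $N(x_i)=N(x_i\varphi_i)\to N(x)$. It follows that $N=jq$ for a well-defined continuous map $j$. The stated identities follow from $q(x\varphi)=q(x)$. Equivariance follows from $L_{Tx}=L_x$ for orthogonal $T$. Finally, Lemma~\ref{lem:variation}(i) gives $\Var_\eps(x;0,1)=\Var_\eps(jq(x);0,1)$.
\end{proof}

\begin{corollary}\label{cor:fixed}
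If $T$ is orthogonal and $T\xi=\xi$, then $T$ fixes the image of $\xi$ pointwise. In particular, $-\xi=\xi$ only for $\xi=0$.
\end{corollary}
\begin{proof}
We have $Tj(\xi)=j(T\xi)=j(\xi)$.
\end{proof}

\section{A small loop which cannot be contracted in a large ball}
\label{sec:loop}

We use an oscillation whose amplitude varies slowly. Shifting its phase hardly moves the curve, but the phase can still be read on all curves in a ball of fixed radius.

\begin{theorem}\label{thm:loop}
For every integer $m>40$, there is a loop $(\xi_\theta)_{\theta\in\R/\Z}$ in $\Cu$ such that
\[
\|\xi_\theta\|\leq\tfrac12,\qquad d(\xi_\theta,\xi_0)\leq\tfrac1m.
\]
Moreover, there is a continuous map from the open ball $B(\xi_0,1/40)$ to $\R^2\setminus\{0\}$ whose winding number along this loop is $1$.
\end{theorem}

The inclusion of the first axis and the projection onto it induce $1$-Lipschitz maps of curves, the second being a left inverse of the first. We may therefore assume $n=1$ in the proof.

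\subsection{A family of oscillations}

For $t\in\R$, put
\[
a(t)=\max\{0,\min\{t,1-t\}\},\qquad f_\theta(t)=a(t)\cos2\pi(mt+\theta).
\]
We also write $f_\theta$ for the restriction to $\I$, and set $\xi_\theta=q(f_\theta)$.

\begin{lemma}\label{lem:small}
For every $\theta$, we have $d(\xi_\theta,\xi_0)\leq1/m$.
\end{lemma}
\begin{proof}
Take $\theta\in[0,1]$ and $h=\theta/m$. On $[-h,1]$, the functions $f_\theta(t)$ and $f_0(t+h)$ differ by at most $|a(t)-a(t+h)|\leq h$. Both $f_\theta$ and $f_0$ vanish outside $\I$. After affine rescaling of $[-h,1]$, these functions are therefore parametrizations of $\xi_\theta$ and $\xi_0$.
\end{proof}

For a real path $x$ and $t\in\I$, define
\[
M_x(t)=\max_{0\leq s\leq t}|x(s)|,\qquad
D_x(t)=\max_{0\leq s\leq t}\min\Bigl\{x(s),\ \tfrac18+\min_{[s,t]}x\Bigr\}-x(t)-\tfrac1{16}.
\]
The second function is a form of the play operator of hysteresis theory \cite{KP}. It records whether the path has recently been falling or rising. For $\varphi\in\Rep$,
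\begin{equation}\label{eq:MD}
\begin{gathered}
M_{x\varphi}=M_x\varphi,\qquad D_{x\varphi}=D_x\varphi,\\
\|M_x-M_y\|\leq\|x-y\|,\qquad \|D_x-D_y\|\leq2\|x-y\|.
\end{gathered}
\end{equation}
The values at $t$ are the values at $1$ for the path $s\mapsto x(ts)$. Hence both functions are continuous in $(x,t)$.

\begin{lemma}\label{lem:phase}
Let $f=f_\theta$, let $u\in\I$ satisfy $1/5\leq M_f(u)\leq3/10$, and put $\alpha=2\pi(mu+\theta)$. Then $1/5\leq u\leq1/2$ and
\[
\max\{|f(u)|,|D_f(u)|\}\geq\tfrac1{20}.
\]
If $|\cos\alpha|\leq1/4$, then $D_f(u)\sin\alpha>0$.
\end{lemma}
\begin{proof}
We have $M_f(u)\leq u$ and $M_f(1/2)\geq1/2-1/(2m)>3/10$, so $1/5\leq u\leq1/2$. If $|\cos\alpha|>1/4$, then $|f(u)|\geq1/20$.

Assume that $|\cos\alpha|\leq1/4$. Let $u_0$ be the last time before $u$ at which the cosine equals $\pm1$. Then $u-u_0\leq1/(2m)$, and $a(s)=s$ on $[u_0,u]$.

If $\sin\alpha>0$, the cosine decreases from $1$ on $[u_0,u]$. Consequently,
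\[
f(u_0)-f(u)\geq\tfrac{3u}4-\tfrac1{2m}\geq\tfrac18,\qquad
f(s)\geq s\cos\alpha\geq f(u)-\tfrac1{8m}\quad(u_0\leq s\leq u).
\]
Taking $s=u_0$ in the definition of $D_f(u)$ gives $D_f(u)\geq\frac1{16}-\frac1{8m}\geq\frac1{20}$.

If $\sin\alpha<0$, the same computation gives
\[
f(u_0)\leq f(u)-\tfrac18,\qquad f(s)\leq f(u)+\tfrac1{8m}\quad(u_0\leq s\leq u).
\]
In the minimum defining $D_f(u)$, the second entry is at most $f(u)$ when $s\leq u_0$. The first entry is at most $f(u)+\frac1{8m}$ when $s\geq u_0$. Thus $D_f(u)\leq-\frac1{16}+\frac1{8m}\leq-\frac1{20}$.
\end{proof}

\subsection{The winding number}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Put $U=q^{-1}(B(\xi_0,1/40))$. For $x\in U$, choose an increasing homeomorphism $\varphi$ with $\|x-f_0\varphi\|<1/40$. The function $M_x(t)+t/40$ is continuous and strictly increasing. It is less than $1/4$ at $0$ and greater than $1/4$ at $1$. Let $\tau(x)$ be the time at which it equals $1/4$. Then $|\tau(x)-\tau(y)|\leq40\|x-y\|$, so the map
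\[
\Theta:U\longrightarrow\R^2,\qquad \Theta(x)=\bigl(x(\tau(x)),\,D_x(\tau(x))\bigr)
\]
is continuous. Its definition does not involve $\varphi$.

We have $9/40\leq M_x(\tau(x))\leq1/4$. By \eqref{eq:MD}, Lemma~\ref{lem:phase} applies to $f_0$ at $u=\varphi(\tau(x))$, and each coordinate of $\Theta(x)$ differs from that of $(f_0(u),D_{f_0}(u))$ by less than $1/20$. Hence $\Theta(x)\neq0$.

By Lemma~\ref{lem:small}, every $f_\theta$ lies in $U$. Put $u_\theta=\tau(f_\theta)$ and $\alpha_\theta=2\pi(mu_\theta+\theta)$. Lemma~\ref{lem:phase} applies to $f_\theta$ at $u_\theta$. The first coordinate of $\Theta(f_\theta)$ is $u_\theta\cos\alpha_\theta$, with $u_\theta>0$. When it vanishes, the second coordinate has the sign of $\sin\alpha_\theta$. The segment from $\Theta(f_\theta)$ to $(\cos\alpha_\theta,\sin\alpha_\theta)$ therefore avoids the origin. Since $u_\theta$ is periodic in $\theta$, the loop $\Theta(f_\theta)$ has winding number $1$.

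The homotopy $H(f_\theta,s)$ stays in $U$ and ends at $j(\xi_\theta)$. Thus $\Theta j$ is the required map.
\end{proof}

\begin{corollary}\label{cor:uniform}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The space $(\Cu,d)$ is not uniformly homeomorphic to any convex subset of a normed space.
\item No section of $q$ over the unit ball of $\Cu$ is uniformly continuous.
\item No map $\mu:\Cu\times\Cu\to\Cu$ with $\mu(\xi,\xi)=\xi$ and $\mu(\xi,\eta)=\mu(\eta,\xi)$ is uniformly continuous on pairs of points of the unit ball.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $\sigma$ is a uniform homeomorphism as in (i), with inverse $p$, or a uniformly continuous section of $p=q$. For large $m$, the homotopy
\[
p\bigl((1-s)\sigma(\xi_\theta)+s\,\sigma(\xi_0)\bigr)
\]
contracts the loop inside $B(\xi_0,1/40)$. This contradicts Theorem~\ref{thm:loop}.

In (iii), for large $m$, the torus of curves $\mu(\xi_\theta,\xi_{\theta'})$ lies in $B(\xi_0,1/40)$. By symmetry, the winding numbers along its two factors are the same integer $k$. The diagonal then gives $2k=1$, which is impossible.
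\end{proof}

\begin{remark}
The last step is the usual obstruction to means on a circle; see \cite{Eckmann}. Theorem~\ref{thm:loop} also shows that balls for the Fr\'echet distance need not be simply connected, in contrast with the path-connectedness proved in \cite{CFHMW}.
\end{remark}

\section{The unit sphere of curves}
\label{sec:sphere}

Put $\Sph=\{\xi\in\Cu:\|\xi\|=1\}$.

\begin{theorem}\label{thm:sphere}
The space $\Sph$ is a Hilbert manifold.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:normalization}, the map $j$ identifies $\Sph$ with a retract of $S(\Pa)$. Hence $\Sph$ is a separable completely metrizable ANR. We check the condition of Theorem~\ref{thm:classical}(i).

Let $\mathcal U$ be an open cover of $\Sph$, and put
\[
\delta(\xi)=\tfrac13\sup_{U\in\mathcal U}\min\{1,d(\xi,\Sph\setminus U)\}.
\]
This function is continuous and positive. The closed ball of radius $2\delta(\xi)$ about $\xi$ in $\Sph$ lies in a member of $\mathcal U$.

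Let $p$ be the initial point of $\xi\in\Sph$, and write $\delta=\delta(\xi)$. Let $w_\xi$ be the closed path, affine on each third of $\I$, with successive vertices
\[
p,\qquad(1-\delta)p+\delta e_1,\qquad(1-\delta)p-\delta e_1,\qquad p.
\]
It lies in the closed unit ball of $\R^n$ and stays within $2\delta$ of $p$. Let $G_m(\xi)$ be the curve which runs $m$ times through $w_\xi$ and then follows $j(\xi)$. This defines a continuous map $G_m:\Sph\to\Sph$. Comparison with the path which waits at $p$ and then follows $j(\xi)$ gives the first inequality below. The $m$ middle edges give the second:
\begin{equation}\label{eq:wiggle}
d(G_m(\xi),\xi)\leq2\delta(\xi),\qquad
\Var_\eps(G_m(\xi))\geq m\eps\quad\text{if }0<\eps\leq\delta(\xi).
\end{equation}

Let continuous maps $f_k:Q\to\Sph$ be given, and put $\eps_k=\min\delta\circ f_k>0$. We define $g_k=G_{m_k}f_k$ by induction. The continuous function $\Var_{\eps_k}$ is bounded on the compact set $\bigcup_{i<k}g_i(Q)$. Choose $m_k\geq k$ so that $m_k\eps_k$ exceeds this bound. By \eqref{eq:wiggle}, the map $g_k$ is $\mathcal U$-close to $f_k$, and the compact sets $g_k(Q)$ are pairwise disjoint.

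It remains to prove that their family is locally finite. Otherwise, there are $k_i\to\infty$ and $z_i\in Q$ such that $g_{k_i}(z_i)$ converges to some $\eta\in\Sph$. Put $\xi_i=f_{k_i}(z_i)$. If $\delta(\xi_i)\to0$ along a subsequence, then \eqref{eq:wiggle} gives $\xi_i\to\eta$ along that subsequence, and $\delta(\eta)=0$. This is impossible. Thus $\delta(\xi_i)\geq\eps$ for some $\eps>0$ and all $i$, and
\[
\Var_\eps(g_{k_i}(z_i))\geq k_i\eps\longrightarrow\infty.
\]
This contradicts the continuity of $\Var_\eps$ at $\eta$.
\end{proof}

\begin{corollary}\label{cor:projective}
The projection $\Sph\to\Pi=\Sph/\{\pm1\}$ is a two-sheeted covering, and $\Pi$ is a Hilbert manifold.
\end{corollary}
\begin{proof}
The involution $\xi\mapsto-\xi$ is an isometry, and it has no fixed point on $\Sph$ by Corollary~\ref{cor:fixed}. The quotient is metrized by $\bar d(\pm\xi,\pm\eta)=\min\{d(\xi,\eta),d(\xi,-\eta)\}$.
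\end{proof}

\section{The sum of two curves}
\label{sec:sum}

\subsection{A homogeneous homeomorphism}

A map $\psi$ is \emph{odd} if $\psi(-x)=-\psi(x)$.

\begin{lemma}\label{lem:cone}
Let $B$ be a Banach space. An odd homeomorphism $\psi:S(B)\to\Sph$ extends to a homeomorphism $\Psi:B\to\Cu$ such that $\Psi(ax)=a\Psi(x)$ and $\|\Psi(x)\|=\|x\|$. The formula
\begin{equation}\label{eq:sum}
\xi+\eta=\Psi\bigl(\Psi^{-1}(\xi)+\Psi^{-1}(\eta)\bigr)
\end{equation}
defines a compatible Banach addition for which $\Psi$ is a linear isometry.
\end{lemma}
\begin{proof}
Put $\Psi(0)=0$ and $\Psi(x)=\|x\|\,\psi(x/\|x\|)$ for $x\neq0$. The inverse is obtained from $\psi^{-1}$ in the same way. Both maps are continuous away from $0$ by \eqref{eq:scalar}, and at $0$ because they preserve the norm. Oddness gives homogeneity for negative scalars. Transporting the structure of $B$ by $\Psi$ therefore gives the prescribed scalar multiples, norm and topology.
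\end{proof}

\begin{theorem}\label{thm:near}
For every $\eps>0$, there is a homeomorphism $\Psi:\Pa\to\Cu$ such that
\[
\Psi(ax)=a\Psi(x),\qquad\|\Psi(x)\|=\|x\|,\qquad d(\Psi(x),q(x))<\eps\|x\|\quad(x\neq0),
\]
and such that $\Psi(x)=q(x)$ for every affine path $x$.
\end{theorem}
\begin{proof}
The space $\Pi'=S(\Pa)/\{\pm1\}$ is a Hilbert manifold by Lemma~\ref{lem:banach-sphere}. The maps $q$, $j$ and $H$ preserve norms and are odd. They induce a map $\bar q:\Pi'\to\Pi$, a section, and a homotopy which satisfy the hypotheses of Theorem~\ref{thm:classical}(ii).

The distance $d(\xi,-\xi)$ has no positive lower bound on $\Sph$, as the curves of Section~\ref{sec:loop} show after rescaling. We therefore use the variable tolerance
\[
r(\xi)=\min\{\eps,\tfrac14d(\xi,-\xi)\}.
\]
It defines a positive $\frac12$-Lipschitz function on $\Pi$. Let $\mathcal W$ be the cover of $\Pi$ by the open balls $B(\zeta,r(\zeta)/4)$. If $\zeta',\zeta''$ lie in such a ball, then $\bar d(\zeta',\zeta'')<r(\zeta)/2<r(\zeta')$.

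Choose an open star-refinement $\mathcal U$ of $\mathcal W$, and a cover $\mathcal V$ refining $\mathcal U$ as in Theorem~\ref{thm:classical}(iii). By Theorem~\ref{thm:classical}(ii), there is a homeomorphism $h_0:\Pi'\to\Pi$ which is $\mathcal V$-close to $\bar q$. Let $A\subset\Pi'$ be the compact set of classes of affine paths. An affine path is determined by its endpoints, so $\bar q|_A$ is an embedding. There is thus a homeomorphism $k$ of $\Pi$, $\mathcal U$-close to the identity, with $kh_0=\bar q$ on $A$. The homeomorphism $h=kh_0$ is $\mathcal W$-close to $\bar q$.

For $x\in S(\Pa)$, it follows that one of the two curves in the class $h(\pm x)$, say $\psi(x)$, satisfies
\begin{equation}\label{eq:lift}
d(\psi(x),q(x))<r(q(x)).
\end{equation}
The other does not, since $2r(\xi)<d(\xi,-\xi)$. This uniqueness shows that $\psi$ is odd and agrees with $q$ on affine paths. Inequality \eqref{eq:lift} is an open condition. Hence, near each point, $\psi$ is the composite of $S(\Pa)\to\Pi'$, of $h$, and of a local section of $\Sph\to\Pi$. So $\psi$ is a local homeomorphism. It is bijective, because $h$ is bijective and $\psi$ maps $\{x,-x\}$ onto the two points over $h(\pm x)$. Apply Lemma~\ref{lem:cone}.
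\end{proof}

\begin{corollary}\label{cor:addition}
For every $\eps>0$, there is an $\eps$-pointwise compatible Banach addition for which points and segments are added by adding their endpoints.
\end{corollary}
\begin{proof}
Take $\Psi$ from Theorem~\ref{thm:near} with $\eps/2$, and use \eqref{eq:sum}. The last property holds because $\Psi=q$ on the linear subspace of affine paths. Put $f=\Psi^{-1}(\xi)$ and $g=\Psi^{-1}(\eta)$. By the definition of $d$, there are parametrizations $x$ of $\xi$ and $y$ of $\eta$ with $\|x-f\|\leq\frac\eps2\|\xi\|$ and $\|y-g\|\leq\frac\eps2\|\eta\|$. Then
\[
d\bigl(\xi+\eta,q(x+y)\bigr)\leq d\bigl(\Psi(f+g),q(f+g)\bigr)+\|f+g-x-y\|\leq\eps(\|\xi\|+\|\eta\|).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:any}
For every separable infinite-dimensional real Banach space $B$, there is a compatible Banach addition for which $\Cu$ is linearly isometric to $B$.
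\end{theorem}
\begin{proof}
The spheres $S(B)$ and $\Sph\cong S(\Pa)$ are contractible by Lemma~\ref{lem:banach-sphere} and Theorem~\ref{thm:near}. The Hilbert manifolds $S(B)/\{\pm1\}$ and $\Pi$ are therefore both of type $K(\Z/2,1)$. They are homeomorphic by Theorem~\ref{thm:classical}(iv). A lift of a homeomorphism to the universal covers intertwines the two nontrivial deck transformations, so it is odd. Apply Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Pointwise sums}

\begin{theorem}\label{thm:pointwise}
Let $R$ be an orthogonal involution of $\R^n$ other than $\pm\id$. No pointwise addition of curves satisfies $R(\xi+\eta)=R\xi+R\eta$ for all $\xi,\eta$.
\end{theorem}
\begin{proof}
Let $E_\pm$ be the eigenspaces of $R$, and let $P_\pm$ be the orthogonal projections onto them. Suppose that such an addition exists. Then $R$ is a linear involution of the vector space $\Cu$. Every curve can be written
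\[
\xi=\xi_++\xi_-,\qquad\xi_\pm=\tfrac12(\xi\pm R\xi),\qquad R\xi_\pm=\pm\xi_\pm.
\]
Corollary~\ref{cor:fixed}, applied to $R$ and $-R$, shows that the image of $\xi_\pm$ lies in $E_\pm$. Since the addition is pointwise, $\xi=q(x_++x_-)$ for parametrizations $x_\pm$ of $\xi_\pm$. Hence $P_\pm\xi=\xi_\pm$, and $\xi$ is determined by its two projections.

Choose nonzero vectors $v_\pm\in E_\pm$. The broken lines with vertices $0,v_+,v_++v_-$ and $0,v_-,v_++v_-$ have the same projections (Figure~\ref{fig:sums}). They are distinct curves because their images differ. This is a contradiction.
\end{proof}

Corollary~\ref{cor:addition} and Theorem~\ref{thm:any} prove the first theorem of the introduction. Corollary~\ref{cor:uniform}(i) and Theorem~\ref{thm:pointwise} prove the second.

\begin{remark}\label{rem:open}
Let $n\geq2$, and let $\sigma$ be any section of $q$ commuting with a reflection, continuous or not. Theorem~\ref{thm:pointwise} shows that $q(\sigma(\xi)+\sigma(\eta))$ is not an addition of curves. We do not know whether a pointwise compatible Banach addition exists when $n=1$, or when invariance is dropped. The addition of Corollary~\ref{cor:addition} depends on choices and is not asserted to be invariant under the orthogonal group.
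\end{remark}

\section{Closed curves}
\label{sec:closed}

Let $\Lo$ be the Banach space of continuous $1$-periodic maps $\R\to\R^n$. Let $\Rep^\circ$ consist of the continuous nondecreasing maps $\varphi:\R\to\R$ with $\varphi(t+1)=\varphi(t)+1$. The homeomorphisms in $\Rep^\circ$ define a Fr\'echet pseudometric on $\Lo$. The associated metric space $\Cu^\circ$ is the space of \emph{oriented closed curves}, with projection $q^\circ$. As before, $q^\circ(x\varphi)=q^\circ(x)$ for all $\varphi\in\Rep^\circ$. The circle $\T=\R/\Z$ acts on $\Lo$ by $x^r(t)=x(t+r)$.

The closed curve of $\cos(2\pi t)e_1$ is nonzero and equal to its opposite. So the homotheties cannot be the scalar multiples of a vector space structure on $\Cu^\circ$. The obstruction is in fact topological.

\begin{theorem}\label{thm:closed}
The space $\Cu^\circ$ is an absolute retract. It is not homeomorphic to any Banach space.
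\end{theorem}

\subsection{Normalization without a basepoint}

\begin{lemma}\label{lem:periodic}
Let $y:\R\to\R$ be continuous and $1$-periodic, and let $s\leq t$. The number
\[
W_\eps(y;s,t)=\Var_\eps(y;a,t)-\Var_\eps(y;a,s)
\]
does not depend on $a\leq s-1$. It is additive on adjacent intervals and continuous in $(y,s,t)$. It is at least $\Var_\eps(y;s,t)$, and it vanishes if $y$ is constant on $[s,t]$. For $\varphi\in\Rep^\circ$,
\[
W_\eps(y\varphi;s,t)=W_\eps(y;\varphi(s),\varphi(t)),\qquad W_\eps(y;s,s+1)=W_\eps(y;0,1).
\]
\end{lemma}
\begin{proof}
Choose $c\in[s-1,s]$ at which $y$ attains its maximum. For all $t',t''$,
\[
|y(t')-y(t'')|\leq\max\{y(c)-y(t'),\,y(c)-y(t'')\}.
\]
Inserting $c$ in a subdivision therefore does not decrease its sum. Consequently,
\[
\Var_\eps(y;a,b)=\Var_\eps(y;a,c)+\Var_\eps(y;c,b)\qquad(a\leq c\leq b).
\]
Thus $W_\eps(y;s,t)=\Var_\eps(y;c,t)-\Var_\eps(y;c,s)$ for every $a\leq s-1$. Additivity follows by using the same $a$ for both intervals. The last identity follows from additivity and periodicity. The other assertions follow from Lemma~\ref{lem:variation} with $a=s-1$, since $\varphi(s-1)=\varphi(s)-1$.
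\end{proof}

\begin{proposition}\label{prop:loops}
There is a continuous map $N:\Lo\to\Lo$, fixing the constant loops, with the following property. For every nonconstant $x$, there is $\lambda_x\in\Rep^\circ$ such that
\[
\lambda_x(0)=0,\qquad x=N(x)\lambda_x,\qquad N(x\varphi)=N(x)^{\lambda_x(\varphi(0))}\quad(\varphi\in\Rep^\circ).
\]
\end{proposition}
\begin{proof}
For $x=(x_1,\dots,x_n)$, put
\[
W(x;s,t)=\sum_{l=1}^n\sum_{k\geq1}2^{-k}\frac{W_{1/k}(x_l;s,t)}{1+W_{1/k}(x_l;0,1)}.
\]
By Lemma~\ref{lem:periodic}, the series converges uniformly when $t-s$ is bounded. Its sum is continuous, additive, and equivariant under $\Rep^\circ$. It vanishes exactly when $x$ is constant on $[s,t]$. For nonconstant $x$, define $\lambda_x\in\Rep^\circ$ by
\[
\lambda_x(0)=0,\qquad\lambda_x(t)-\lambda_x(s)=W(x;s,t)/W(x;0,1)\quad(s\leq t).
\]
Then $x=N(x)\lambda_x$ for a unique $N(x)\in\Lo$. The identity $\lambda_{x\varphi}=\lambda_x\varphi-\lambda_x(\varphi(0))$ gives the formula for $N(x\varphi)$. Continuity at nonconstant loops follows from \eqref{eq:factor}. At constant loops, it holds because $N$ preserves images.
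\end{proof}

\subsection{The complement of the constant curves}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that $q^\circ(x_i)\to q^\circ(x)$. There are homeomorphisms $\varphi_i\in\Rep^\circ$ with $x_i\varphi_i\to x$. By Proposition~\ref{prop:loops}, the orbit of $N(x_i)$ converges to that of $N(x)$. Thus $N$ induces a continuous map
\[
j^\circ:\Cu^\circ\longrightarrow\Lo/\T,
\]
and $q^\circ$ induces a left inverse of $j^\circ$. The orbit space of a continuous linear isometric action of a compact Lie group on a Banach space is an absolute retract, by Antonyan's theorem \cite{Antonyan}. Hence so is $\Cu^\circ$.

Suppose that $\Cu^\circ$ is homeomorphic to a Banach space $B$, and identify the two spaces. The function $x\mapsto W_\eps(x_1;0,1)$ is continuous and invariant under $\Rep^\circ$, so it induces a continuous function on $\Cu^\circ$. Its value on $\eps\cos(2\pi kt)e_1$ is at least $2k\eps$. No neighborhood of the zero curve is therefore compact, and $B$ is infinite-dimensional.

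Let $S^3\subset\C^2$ be the unit sphere, and put
\[
g(z)(t)=\operatorname{Re}\bigl(z_1e^{2\pi it}+z_2e^{4\pi it}\bigr)e_1,\qquad r\cdot z=(e^{2\pi ir}z_1,e^{4\pi ir}z_2).
\]
Then $g(r\cdot z)=g(z)^r$. The compact set $K=q^\circ g(S^3)$ is disjoint from the $\sigma$-compact set $A$ of constant curves. The linear span of $A\cup K$ in $B$ is $\sigma$-compact, so by Baire's theorem it misses some point $p$. The segments joining $K$ to $p$ contract $K$ inside a compact set $K'$ disjoint from $A$.

Write $\widehat y_l(k)$ for the $k$th Fourier coefficient of the $l$th coordinate of $y\in\Lo$. Its modulus is continuous on $\Lo/\T$. A nonconstant loop has a nonzero coefficient with $k\geq1$. By compactness of $j^\circ(K')$, there is $m\geq1$ such that
\[
\gamma(y)=\bigl(\widehat y_l(k)^{\,m!/k}\bigr)_{1\leq l\leq n,\ 1\leq k\leq m}\in\C^{nm}
\]
is nonzero whenever the orbit of $y$ belongs to $j^\circ(K')$. Since $\gamma(y^r)=e^{2\pi i\,m!\,r}\gamma(y)$, the formula $c(q^\circ(x))=[\gamma(N(x))]$ defines a continuous map $c:K'\to\C P^{nm-1}$.

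The restriction $c|_K$ is nullhomotopic. It therefore lifts to a continuous map $\sigma:K\to\C^{nm}\setminus\{0\}$. Define the continuous function $F:S^3\to\C\setminus\{0\}$ by
\[
\gamma\bigl(N(g(z))\bigr)=F(z)\,\sigma\bigl(q^\circ g(z)\bigr).
\]
Proposition~\ref{prop:loops} gives
\[
F(r\cdot z)=e^{2\pi i\,m!\,\lambda_{g(z)}(r)}F(z)\qquad(0\leq r\leq1).
\]
Thus $F$ has winding number $m!$ along the loop $r\mapsto r\cdot z$. This is impossible because $S^3$ is simply connected.
\end{proof}

\end{document}
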